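\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathsf{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\clim}{colim}
\DeclareMathOperator{\hclim}{hocolim}
\DeclareMathOperator{\hlim}{holim}

\title{Limits and colimits in silting theory via mapping cones}
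\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laking and Zvonareva showed that the intersection of a descending chain of aisles of $n$-silting objects is the aisle of an $n$-silting object, obtained as a homotopy colimit of objects equivalent to the given ones. We give a short proof, which uses no co-t-structures, cotorsion pairs, model structures or coresolutions of the ring. The method also gives the cosilting version and the versions for chains indexed by an ordinal. For the latter it removes the assumptions on the ring and the assumption of cofinite type.
\end{abstract}

\maketitle

\section{Introduction}

Compact two-term silting complexes describe the chambers in the wall and chamber structure of a finite-dimensional algebra. Already for the Kronecker algebra, chambers accumulate at a wall that no compact complex accounts for. Laking and Zvonareva \cite{LZ} attach to such a wall a large silting object, in the sense of \cite{NSZ,PV}, by taking a homotopy colimit along the approaching chambers. Their construction works over any ring. It is a derived analogue of the limits of cotilting modules of Buan and Solberg \cite{BS} and of the colimits of tilting modules of Braga and Coelho \cite{BC}.

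The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem 3.4]{LZ}.

\begin{theorem*}[\ref{CorSystem} and \ref{ThmSilt}]
Let $A$ be a ring and let $T_0,T_1,\dots$ be $n$-silting objects of $\D(A)$ whose aisles form a chain $\U_0\supseteq\U_1\supseteq\cdots$. Then one can find chain maps
\[
T_0'\to T_1'\to T_2'\to\cdots
\]
such that $\Add(T_i')=\Add(T_i)$ and $T_i'\to T_{i+1}'$ is a $\U_{i+1}$-preenvelope for every $i$. For every such system, $T=\hclim T_i'$ is $n$-silting and its aisle is $\U=\bigcap_i\U_i$.
\end{theorem*}

Most of the work in \cite{LZ} serves to show that $T$ generates $\D(A)$. The co-t-structures adjacent to the $\U_i$ are lifted, by \cite{SS}, to cotorsion pairs in the Frobenius category of bifibrant objects of a model structure. There $A$ is coresolved by each $\Add(T_i)$, and the coresolutions are modified until they form a strictly commutative ladder of special preenvelopes \cite[Proposition 3.2]{LZ}. The colimit of the ladder is a coresolution of $A$ by summands of $T$.

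We observe that the ladder is not needed. For $X\in\U$ the groups $\Hom(T_i',X)$ form a tower of surjections. In \cite{LZ} this is used to see that $\lim^1$ vanishes, so that $\Hom(T,X[1])=0$. But the limit of such a tower also maps \emph{onto each term}. Hence $\Hom(T,X)=0$ forces $\Hom(T_i,X)=0$ for all $i$, which means $X\in\U[1]$. The two facts together say that
\[
\U\cap T^\perp=\U[1],
\]
and a truncation argument of a few lines shows that an object $T\in\U$ with this property is $n$-silting with aisle $\U$ (Lemma \ref{LemCrit}). We therefore need only one map $T_i'\to T_{i+1}'$ for each $i$, subject to no compatibility condition, and $n-1$ mapping cones provide it. Apart from basic homological algebra, the proof quotes a single result, which \cite{LZ} also uses: every object of $\D(A)$ generates a t-structure \cite{AJS}.

Let us indicate where the other ingredients come from. The arguments for $T\in\U$ and for $\Hom(T,\U[1])=0$ are those of \cite[Lemma 3.5 and proof of Theorem 3.4]{LZ}, and we give them in full. Iterating cones of precovers is a standard device, see for example \cite[Construction 2.3]{Breaz}. Lemma \ref{LemCrit} is a variant of the description of silting t-structures by projective generators of their hearts \cite{NSZ}, and \cite{AJS} is used in a similar way in \cite[Proposition 4.13]{PV}.

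The proof of the main theorem occupies Section \ref{SecSilt} and does not depend on what follows it. Section \ref{SecCosilt} recovers the cosilting version \cite[Theorem 4.4]{LZ}. Sections \ref{SecCont} and \ref{SecCoCont} treat chains indexed by an ordinal. In \cite[Theorems 5.4 and 6.3]{LZ} these are handled for silting objects over right perfect or right noetherian rings, and for cosilting objects of cofinite type over left perfect rings. We need none of these restrictions.

\begin{theorem*}[\ref{ThmCont} and \ref{ThmCoCont}]
Over any ring, the intersection of a descending chain of aisles of $n$-silting objects, indexed by a limit ordinal, is the aisle of an $n$-silting object which is the homotopy colimit of a continuous direct system of objects equivalent, at non-limit ordinals, to the given ones. The dual statement holds for arbitrary $n$-cosilting objects.
\end{theorem*}

\section{Preliminaries}

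\subsection{Notation}

We fix a ring $A$ and an integer $n\geq1$. We write $\Ch(A)$ for the category of cochain complexes of right $A$-modules and $\D(A)$ for its derived category. The complexes with no cohomology above (below) degree $k$ form the subcategory $\D^{\leq k}$ (respectively $\D^{\geq k}$). The symbols $\Hom$, $\Add$ (summands of coproducts) and $\Prod$ (summands of products) refer to $\D(A)$. For an object or a class $\X$ we put $\X^\perp=\{Y\mid\Hom(\X,Y)=0\}$ and ${}^\perp\X=\{Y\mid \Hom(Y,\X)=0\}$. A map $P\to Q$ with $Q\in\X$ is an \emph{$\X$-preenvelope} if $\Hom(Q,X)\to\Hom(P,X)$ is onto for all $X\in\X$. \emph{Precovers} are dual.

\subsection{Preaisles and t-structures}

A \emph{t-structure} is a pair $(\U,\V)$ with $\V=\U^\perp$, $\U={}^\perp\V$ and $\U[1]\subseteq\U$, such that each $X$ lies in a triangle $X'\to X\to V\to X'[1]$ with $X'$ in the \emph{aisle} $\U$ and $V$ in the \emph{coaisle} $\V$. A \emph{cocomplete preaisle} is a subcategory closed under $[1]$, extensions, coproducts and summands. It is then closed under cones. A \emph{complete precoaisle} is closed under $[-1]$, extensions, products and summands. Aisles and coaisles, respectively, are examples.

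\subsection{Silting and cosilting objects}

For $S\in\D(A)$ put
\[
\U_S=\{X\mid\Hom(S,X[k])=0\text{ for }k>0\},\qquad
\V_S=\{X\mid\Hom(S,X[k])=0\text{ for }k\leq0\}.
\]

\begin{proposition}[{\cite[Proposition 3.2]{AJS}}]\label{PropAJS}
For any $S\in\D(A)$, the smallest cocomplete preaisle containing $S$ is the aisle of a t-structure with coaisle $\V_S$.
\end{proposition}

The object $S$ is \emph{silting} if $(\U_S,\V_S)$ is a t-structure. It is \emph{$n$-silting} if, moreover, it is isomorphic to a complex of projectives in degrees $[1-n,0]$. In that case $\U=\U_S$ satisfies
\begin{gather}
\D^{\leq1-n}\subseteq\U\subseteq\D^{\leq0},\label{EqInt}\\
S\in\U\quad\text{and}\quad\U\cap S^\perp=\U[1].\label{EqDet}
\end{gather}
Indeed, $\D^{\leq 1-n}\subseteq\U_S$ and $\D^{\geq1}\subseteq\V_S$ for degree reasons. So $\U_S={}^\perp\V_S$ lies in $\D^{\leq0}$, and it contains $S$. The last equality restates the definition of $\U_S$.

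Dually, put $\U^C=\{X\mid\Hom(X,C[k])=0\text{ for }k\leq0\}$ and $\V^C=\{X\mid\Hom(X,C[k])=0\text{ for }k>0\}$. The object $C$ is \emph{cosilting} if $(\U^C,\V^C)$ is a t-structure, and \emph{$n$-cosilting} if, moreover, it is isomorphic to a complex of injectives in degrees $[0,n-1]$. Then $\V=\V^C$ satisfies
\begin{gather}
\D^{\geq n-1}\subseteq\V\subseteq\D^{\geq0},\label{EqCoInt}\\
C\in\V\quad\text{and}\quad\V\cap{}^\perp C=\V[-1].\label{EqCoDet}
\end{gather}

We recall the usual test for the projective and injective dimension of a complex.

\begin{lemma}\label{LemTerms}
If $T\in\D^{\leq0}$ and $\Hom(T,\D^{\leq-n})=0$, then $T$ is isomorphic to a complex of projectives in degrees $[1-n,0]$. If $C\in\D^{\geq0}$ and $\Hom(\D^{\geq n},C)=0$, then $C$ is isomorphic to a complex of injectives in degrees $[0,n-1]$.
\end{lemma}

\begin{proof}
Represent $T$ by a complex $P$ of projectives in degrees $\leq0$. For $m\geq n$ let $M=\Coker d^{-m-1}$. The canonical chain map $P\to M[m]$ is null-homotopic, so the map $M\to P^{1-m}$ induced by $d^{-m}$ is a split monomorphism. Thus $\HH^{-m}(P)=0$ for $m\geq n$, and $\Coker d^{-n}$ is projective. So $\tau^{\geq1-n}P$ is the required complex. The second statement is dual.
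\end{proof}

\subsection{Homotopy limits and colimits}\label{SecHolim}

Direct limits of modules are exact, so the homotopy colimit of a direct system in $\Ch(A)$ is its colimit. For a sequence $X_0\to X_1\to\cdots$ of chain maps we have the exact sequence
\begin{equation}\label{EqMilnor}
0\to\bigoplus_iX_i\xrightarrow{1-\mathrm{shift}}\bigoplus_iX_i\to\clim X_i\to0.
\end{equation}
If $\cdots\to G_1\to G_0$ are surjections of abelian groups, then choosing preimages one at a time shows that
\begin{equation}\label{EqML}
\prod_iG_i\xrightarrow{1-\mathrm{shift}}\prod_iG_i\ \text{ is onto, and its kernel $\lim G_i$ maps onto each $G_i$.}
\end{equation}
In particular, a tower $\cdots\to X_1\to X_0$ of surjective chain maps gives an exact sequence
\begin{equation}\label{EqCoMilnor}
0\to\lim X_i\to\prod_iX_i\xrightarrow{1-\mathrm{shift}}\prod_iX_i\to0,
\end{equation}
so its limit is its homotopy limit.

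\section{Countable colimits of silting objects}\label{SecSilt}

This section contains the proof of the main theorem.

\begin{setup}\label{SetSilt}
Let $T_i$, $i\geq0$, be $n$-silting objects whose aisles $\U_i$ satisfy $\U_{i+1}\subseteq\U_i$. Put $\U=\bigcap_i\U_i$.
\end{setup}

We first construct the transition maps.

\begin{proposition}\label{PropApp}
Let $S$ be $n$-silting and let $P\in\D^{\leq0}$ be a complex with $\Hom(P,\U_S[1])=0$. There is an exact sequence $0\to P\to Q\to W\to0$ in $\Ch(A)$ such that $\Add(Q)=\Add(S)$, and $W$ is a complex of projectives in degrees $<n$ with $\Hom(W,\U_S[1])=0$. In particular, $P\to Q$ is a $\U_S$-preenvelope.
\end{proposition}

\begin{proof}
Take $S$ to be a complex of projectives in degrees $[1-n,0]$. We construct complexes
\[
P=P_{1-n}\subseteq\dots\subseteq P_0\subseteq P_1\qquad\text{with }P_k\in\U_S[k].
\]
By \eqref{EqInt}, $P\in\U_S[1-n]$. Given $P_k$, let $J_k$ be the set of chain maps $S[k]\to P_k$, and let $P_{k+1}$ be the mapping cone of the evaluation $S[k]^{(J_k)}\to P_k$. Then $P_{k+1}\in\U_S[k]$. Every morphism $S[k]\to P_k$ factors through the evaluation, and $\Hom(S,S^{(J_k)}[1])=0$, so $\Hom(S[k],P_{k+1})=0$. Hence $P_{k+1}\in\U_S[k+1]$ by \eqref{EqDet}.

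Put $Q=P_0\oplus S$. Then $W=Q/P$ is a finite iterated extension of $S$ and the complexes $S[k+1]^{(J_k)}$ with $1-n\leq k\leq-1$, so it has the stated properties. As $\Hom(-,\U_S[1])$ vanishes on $P$ and on $W$, it vanishes on $Q$. So $P_0\to P_1$ is zero in $\D(A)$, and $P_0$ is a summand of $S^{(J_0)}$. This gives $\Add(Q)=\Add(S)$. Finally, for $X\in\U_S$ the sequence $\Hom(Q,X)\to\Hom(P,X)\to\Hom(W,X[1])=0$ is exact.
\end{proof}

\begin{corollary}\label{CorSystem}
In Setup \ref{SetSilt} there is a direct system $T_0'\to T_1'\to\cdots$ in $\Ch(A)$ such that $\Add(T_i')=\Add(T_i)$ and $T_i'\to T_{i+1}'$ is a $\U_{i+1}$-preenvelope for all $i$.
\end{corollary}

\begin{proof}
Start with $T_0'=T_0$, and let $T_{i+1}'$ be the complex $Q$ obtained from $P=T_i'$ and $S=T_{i+1}$. The proposition applies because $T_i'\in\Add(T_i)$ and $\U_{i+1}\subseteq\U_i$.
\end{proof}

\begin{theorem}\label{ThmSilt}
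In Setup \ref{SetSilt}, let $(T_i')$ be any direct system with the properties in Corollary \ref{CorSystem}. Then $T=\clim T_i'\simeq\hclim T_i'$ is $n$-silting and $\U_T=\U$.
\end{theorem}

The proof rests on the fact that \eqref{EqInt} and \eqref{EqDet} characterise $n$-silting objects.

\begin{lemma}\label{LemCrit}
Let $\U$ be a cocomplete preaisle with $\D^{\leq1-n}\subseteq\U\subseteq\D^{\leq0}$. If $T\in\U$ and $\U\cap T^\perp=\U[1]$, then $T$ is $n$-silting and $\U_T=\U$.
\end{lemma}

\begin{proof}
Let $(\U',\V_T)$ be the t-structure of Proposition \ref{PropAJS}. The hypotheses give $\U'\subseteq\U\subseteq\U_T$. For $X\in\D(A)$ consider the triangle $X'\to X\to V\to X'[1]$ with $X'\in\U'$ and $V\in\V_T$.

Suppose $X\in\U$. Then $V\in\U$. For $k\geq0$ we have $V[-k]\in T^\perp$, so $V[-k]\in\U$ implies $V[-k-1]\in\U$. Thus $V[-k]\in\U\subseteq\D^{\leq0}$ for all $k\geq0$, and $V=0$. Hence $\U=\U'$.

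Suppose $X\in\U_T$. Then $V\in\U_T\cap\V_T$, so every shift of $V$ lies in $\V_T=\U^\perp$. Since $A[n-1]\in\U$, we get $V=0$ again. Hence $\U_T=\U'$, and $T$ is silting.

Finally, $T\in\D^{\leq0}$ and $\D^{\leq-n}\subseteq\U[1]\subseteq T^\perp$, so $T$ is $n$-silting by Lemma \ref{LemTerms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSilt}]
We check the hypotheses of Lemma \ref{LemCrit}. The class $\U$ is a cocomplete preaisle satisfying \eqref{EqInt}, because each $\U_i$ is one. For any $m$, the sequence \eqref{EqMilnor} for the system $(T_i')_{i\geq m}$ presents $T$ as the cone of a map in $\U_m$. Thus $T\in\U$.

Let $X\in\U$. From \eqref{EqMilnor} we obtain the exact sequence
\[
\Hom(T,X)\to\prod_i\Hom(T_i',X)\xrightarrow{1-\mathrm{shift}}\prod_i\Hom(T_i',X)\to\Hom(T,X[1])\to0,
\]
where the last term is $\prod_i\Hom(T_i',X[1])=0$. By the preenvelope property, the groups $\Hom(T_i',X)$ form a tower of surjections. The first half of \eqref{EqML} gives $\Hom(T,X[1])=0$, so $\U[1]\subseteq\U\cap T^\perp$. The second half shows that $\Hom(T,X)$ maps onto each $\Hom(T_i',X)$. So if $X\in T^\perp$, then $X\in\U_i\cap T_i^\perp=\U_i[1]$ for all $i$, that is, $X\in\U[1]$.
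\end{proof}

\begin{remark}
The system built in \cite[Corollary 3.3 and Theorem 3.4]{LZ} has the two properties in Corollary \ref{CorSystem}, so Theorem \ref{ThmSilt} covers that particular system as well. Conversely, the applications to numerical torsion pairs in \cite[Section 7]{LZ} use only that $T$ is two-term silting with aisle $\U$, so they hold for our system. For $n=2$ our $T'_{i+1}$ is the direct sum of $T_{i+1}$ and the cone of a single map $T_{i+1}[-1]^{(J)}\to T_i'$.
\end{remark}

\section{Countable limits of cosilting objects}\label{SecCosilt}

The only ingredient of Section \ref{SecSilt} that does not dualise formally is Proposition \ref{PropAJS}. In its place we use, as in \cite{LZ}, the following case of a theorem of Breaz. Here $C$ is a \emph{cogenerator} if $\Hom(X,C[k])=0$ for all $k\in\mathbb Z$ implies $X=0$.

\begin{proposition}[{\cite[Theorem 2.8]{Breaz}}]\label{PropBreaz}
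If a cogenerator $C$ of $\D(A)$ lies in a complete precoaisle $\V$ with $\Hom(\V[-1],C)=0$, then $C$ is cosilting.
\end{proposition}

We will use the dual of our cone construction twice. Let $\V$ be a complete precoaisle and $C$ a bounded complex of injectives satisfying \eqref{EqCoDet}. For a complex $I_k\in\V[k]$, let $J_k$ be the set of chain maps $I_k\to C[k]$, and let $I_{k-1}[1]$ be the mapping cone of the canonical map $I_k\to C[k]^{J_k}$. We obtain an exact sequence of complexes
\begin{equation}\label{EqStep}
0\to C[k-1]^{J_k}\to I_{k-1}\to I_k\to0\qquad\text{with }I_{k-1}\in\V[k-1].
\end{equation}
Indeed, $I_{k-1}$ is an extension of objects of $\V[k]$. Every morphism $I_k\to C[k]$ factors through the canonical map, and $\Hom(C^{J_k}[-1],C)=0$. So $\Hom(I_{k-1},C[k])=0$ and \eqref{EqCoDet} applies.

\begin{proposition}\label{PropCoApp}
Let $C$ be $n$-cosilting and let $I\in\D^{\geq0}$ be a complex with $\Hom(\V^C[-1],I)=0$. There is an exact sequence $0\to W\to Q\to I\to0$ in $\Ch(A)$ such that $\Prod(Q)=\Prod(C)$, and $W$ is a complex of injectives in degrees $>-n$ with $\Hom(\V^C[-1],W)=0$. In particular, $Q\to I$ is a $\V^C$-precover.
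\end{proposition}

\begin{proof}
Take $C$ to be a complex of injectives in degrees $[0,n-1]$. By \eqref{EqCoInt}, $I\in\V^C[n-1]$, so \eqref{EqStep} yields surjections $I_{-1}\to I_0\to\dots\to I_{n-1}=I$. Put $Q=I_0\oplus C$, mapping to $I$ by zero on $C$. The kernel $W$ is a finite iterated extension of $C$ and the $C[k-1]^{J_k}$ with $1\leq k\leq n-1$, so it has the stated properties. Hence $\Hom(\V^C[-1],Q)=0$. So $I_{-1}\to I_0$ is zero in $\D(A)$, and $I_0$ is a summand of $C^{J_0}$. The precover property follows from $\Hom(\V^C,W[1])=0$.
\end{proof}

\begin{theorem}\label{ThmCosilt}
Let $C_i$, $i\geq0$, be $n$-cosilting objects whose coaisles satisfy $\V_{i+1}\subseteq\V_i$. There is a tower $\cdots\to C_1'\to C_0'$ of surjective chain maps such that $\Prod(C_i')=\Prod(C_i)$ and $C_{i+1}'\to C_i'$ is a $\V_{i+1}$-precover for all $i$. For every such tower, $C=\lim C_i'\simeq\hlim C_i'$ is $n$-cosilting and $\V^C=\bigcap_i\V_i$.
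\end{theorem}

\begin{lemma}\label{LemCoCrit}
Let $\V$ be a complete precoaisle and $C$ an object satisfying \eqref{EqCoInt} and \eqref{EqCoDet}. Then $C$ is $n$-cosilting and $\V^C=\V$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemTerms} we may take $C$ to be a complex of injectives in degrees $[0,n-1]$. Let $E$ be an injective cogenerator of the module category. Apply \eqref{EqStep} $n$ times, starting from $I_{n-1}=E\in\V[n-1]$. This gives a map $I_{-1}\to E$ whose cone lies in the thick subcategory generated by $\Prod(C)$. The map is zero in $\D(A)$, since $E$ is injective and $I_{-1}\in\V[-1]\subseteq\D^{\geq1}$. So $E$ lies in that thick subcategory. Hence $C$ is a cogenerator, and it is $n$-cosilting by Proposition \ref{PropBreaz}.

We have $\V\subseteq\V^C\subseteq\D^{\geq0}\subseteq\V[n-1]$, and \eqref{EqCoDet} gives $\V^C\cap\V[k]\subseteq\V[k-1]$ for $k>0$. Therefore $\V^C=\V$.
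\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCosilt}]
The tower is obtained from $C_0'=C_0$ by iterating Proposition \ref{PropCoApp}. The class $\V=\bigcap_i\V_i$ is a complete precoaisle satisfying \eqref{EqCoInt}. The sequence \eqref{EqCoMilnor} for $(C_i')_{i\geq m}$ shows that $C\in\V_m$, so $C\in\V$. For $X\in\V$ we have the exact sequence
\[
\Hom(X,C)\to\prod_i\Hom(X,C_i')\xrightarrow{1-\mathrm{shift}}\prod_i\Hom(X,C_i')\to\Hom(X,C[1])\to0,
\]
and the groups $\Hom(X,C_i')$ form a tower of surjections. By \eqref{EqML}, $\Hom(X,C[1])=0$, and $\Hom(X,C)=0$ forces $X\in\V_i\cap{}^\perp C_i=\V_i[-1]$ for all $i$. Thus \eqref{EqCoDet} holds and Lemma \ref{LemCoCrit} applies.
\end{proof}

\section{Continuous colimits of silting objects}\label{SecCont}

A direct (inverse) system indexed by ordinals is \emph{continuous} if its term at each limit ordinal is the colimit (limit) of the earlier terms. We count $0$ as a non-limit ordinal. For such systems, the role of \eqref{EqML} is played by the following form of Eklof's lemma \cite{Eklof} and of its dual (see \cite{Trlifaj}).

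\begin{lemma}\label{LemEklof}
Let $(K_\gamma)_{\gamma\leq\beta}$ be a continuous inverse system of complexes of abelian groups in which each $K_{\gamma+1}\to K_\gamma$ is surjective, with kernel $L_\gamma$. Let $\alpha<\beta$ and suppose that $\HH^m(L_\gamma)=0$ for $\alpha\leq\gamma<\beta$. Then $K_\beta\to K_\alpha$ is injective on $\HH^m$ and surjective on $\HH^{m-1}$.
\end{lemma}

\begin{proof}
Let $z\in K_\beta^m$ be a cocycle with images $z_\gamma\in K_\gamma^m$, and suppose that $z_\alpha=dy_\alpha$. We extend $y_\alpha$ to a compatible family $(y_\gamma)_{\alpha\leq\gamma\leq\beta}$ with $dy_\gamma=z_\gamma$. At limit ordinals we use continuity. Given $y_\gamma$, lift it to $y\in K_{\gamma+1}^{m-1}$. Then $z_{\gamma+1}-dy$ is a cocycle of $L_\gamma$, so it equals $dl$ with $l\in L_\gamma^{m-1}$, and we put $y_{\gamma+1}=y+l$. This proves injectivity, and the case $z=0$ proves surjectivity.
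\end{proof}

\begin{setup}\label{SetCont}
Let $\mu$ be a limit ordinal. For the non-limit ordinals $\alpha<\mu$, let $T_\alpha$ be $n$-silting objects whose aisles $\U_\alpha$ form a descending chain. For a limit ordinal $\beta\leq\mu$ put $\U_\beta=\bigcap_{\alpha<\beta}\U_\alpha$.
\end{setup}

\begin{theorem}\label{ThmCont}
In Setup \ref{SetCont} there is a continuous direct system $(T_\alpha')_{\alpha\leq\mu}$ in $\Ch(A)$ such that each $T_\alpha'$ is $n$-silting with aisle $\U_\alpha$, and $\Add(T_\alpha')=\Add(T_\alpha)$ for non-limit $\alpha$. In particular, $T_\mu'\simeq\hclim_{\alpha<\mu}T_\alpha'$ is $n$-silting with aisle $\bigcap_{\alpha<\mu}\U_\alpha$.
\end{theorem}

\begin{proof}
We construct the $T_\alpha'$ recursively, as complexes of projectives in degrees $<n$. Let $T_0'$ be such a complex representing $T_0$. At successor ordinals, Proposition \ref{PropApp} with $P=T_\gamma'$ and $S=T_{\gamma+1}$ gives a degreewise split exact sequence $0\to T_\gamma'\to T_{\gamma+1}'\to W_\gamma\to0$.

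For a limit ordinal $\beta$ put $T_\beta'=\clim_{\gamma<\beta}T_\gamma'$. In each degree this is the direct sum of $T_0'$ and the $W_\gamma$ with $\gamma<\beta$, so it is a complex of projectives in degrees $<n$. For any complex $X$, the total Hom complexes $K_\gamma=\Hom_A^\bullet(T_\gamma',X)$ form a system as in Lemma \ref{LemEklof}, with
\[
\HH^m(K_\gamma)=\Hom(T_\gamma',X[m]),\qquad\HH^m(L_\gamma)=\Hom(W_\gamma,X[m]).
\]
Let $\alpha<\beta$. First take $X\in\U_\alpha^\perp$ and $m=0$. For $\alpha\leq\gamma<\beta$ the object $W_\gamma$ is the cone of a map in $\U_\alpha$, so $\Hom(W_\gamma,X)=0$. Hence $\Hom(T_\beta',X)$ embeds in $\Hom(T_\alpha',X)=0$. Thus $T_\beta'\in\U_\alpha$, and since $\alpha$ was arbitrary, $T_\beta'\in\U_\beta$.

Next take $X\in\U_\beta$ and $m=1$. We have $\Hom(W_\gamma,X[1])=0$ for $\gamma<\beta$, as $X\in\U_{\gamma+1}$. So $\Hom(T_\beta',X[1])$ embeds in $\Hom(T_\alpha',X[1])=0$, and $\Hom(T_\beta',X)$ maps onto $\Hom(T_\alpha',X)$. In particular, $\Hom(T_\beta',X)=0$ forces $X\in\U_\alpha[1]$ for all $\alpha<\beta$. Therefore $\U_\beta\cap(T_\beta')^\perp=\U_\beta[1]$, and Lemma \ref{LemCrit} completes the step.
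\end{proof}

\section{Continuous limits of cosilting objects}\label{SecCoCont}

Lemma \ref{LemEklof} applies equally well in the second variable of $\Hom$, so there is no need to pass to the opposite ring. Recall that a cosilting object has \emph{cofinite type} if its coaisle is $\mathcal S^\perp$ for a set $\mathcal S$ of compact objects.

\begin{setup}\label{SetCoCont}
Let $\mu$ be a limit ordinal. For the non-limit ordinals $\alpha<\mu$, let $C_\alpha$ be $n$-cosilting objects whose coaisles $\V_\alpha$ form a descending chain. For a limit ordinal $\beta\leq\mu$ put $\V_\beta=\bigcap_{\alpha<\beta}\V_\alpha$.
\end{setup}

\begin{theorem}\label{ThmCoCont}
In Setup \ref{SetCoCont} there is a continuous inverse system $(C_\alpha')_{\alpha\leq\mu}$ in $\Ch(A)$ such that each $C_\alpha'$ is $n$-cosilting with coaisle $\V_\alpha$, and $\Prod(C_\alpha')=\Prod(C_\alpha)$ for non-limit $\alpha$. Moreover, $C_\mu'\simeq\hlim_{\alpha<\mu}C_\alpha'$. If all $C_\alpha$ have cofinite type, then so does $C_\mu'$.
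\end{theorem}

\begin{proof}
We construct the $C_\alpha'$ recursively, as complexes of injectives in degrees $>-n$, starting from such a representative of $C_0$. At successor ordinals, Proposition \ref{PropCoApp} gives a degreewise split exact sequence $0\to W_\gamma\to C_{\gamma+1}'\to C_\gamma'\to0$. For a limit ordinal $\beta$, the complex $C_\beta'=\lim_{\gamma<\beta}C_\gamma'$ is in each degree the product of $C_0'$ and the $W_\gamma$ with $\gamma<\beta$. So it is a complex of injectives in degrees $>-n$.

Let $\alpha<\beta$ and apply Lemma \ref{LemEklof} to $K_\gamma=\Hom_A^\bullet(X,C_\gamma')$, for which $\HH^m(L_\gamma)=\Hom(X,W_\gamma[m])$. First take $X\in{}^\perp\V_\alpha$ and $m=0$. As $W_\gamma\in\V_\alpha$ for $\alpha\leq\gamma<\beta$, we get $\Hom(X,C_\beta')=0$. Since $\alpha$ was arbitrary, $C_\beta'\in\V_\beta$. Next take $X\in\V_\beta$ and $m=1$. As $\Hom(X,W_\gamma[1])=0$ for $\gamma<\beta$, we get $\Hom(X,C_\beta'[1])=0$, and $\Hom(X,C_\beta')$ maps onto each $\Hom(X,C_\alpha')$. Therefore $\V_\beta\cap{}^\perp C_\beta'=\V_\beta[-1]$, and Lemma \ref{LemCoCrit} completes the step.

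It remains to identify the homotopy limit. By \cite[Theorem 5.1.3]{Hovey}, a continuous inverse system in a model category is a fibrant diagram if its first term is fibrant and its successor maps are fibrations. Its limit is then its homotopy limit. These conditions hold in the injective model structure on $\Ch(A)$, because our successor maps are surjective, and $C_0'$ and the kernels $W_\gamma$ are bounded below complexes of injectives. Finally, if $\V_\alpha=\mathcal S_\alpha^\perp$ with $\mathcal S_\alpha$ a set of compact objects for each non-limit $\alpha$, then $\V_\mu=(\bigcup_\alpha\mathcal S_\alpha)^\perp$.
\end{proof}

\end{document}
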